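\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{The ring of integers of degree $p^n$ extensions of local fields\\
and the Bertrandias--Ferton criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Miyata's Kummer extensions of degree $p^n$, and for extensions with a sufficiently precise Galois scaffold, the ring of integers is free over its associated order exactly when the residue $a$ of a ramification jump modulo $p^n$ lies in a certain set $S(p^n)$. This set was known for $n\leq2$. We determine it for $n=3$. For every $n$, we show that an integer $a$ with $2p^{(n+1)/2}\leq a<p^n$ lies in $S(p^n)$ if and only if it divides $p^m-1$ for some $m\leq n$, and that this threshold is optimal up to a factor $3p$. We also prove that $a\in S(p^n)$ is necessary for freeness in every totally ramified abelian extension of degree $p^n$, provided that the base field has characteristic $p$ or large absolute ramification.
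\end{abstract}

\noindent\textbf{\textit{MSC---}} 11S15, 11R33, 11A63.

\section{Introduction}

Let $L/K$ be a Galois extension of local fields with group $G$ and residue characteristic $p$. The field $L$ is always free over $K[G]$, but by a theorem of Noether \cite{noether} the ring of integers $\OO_L$ is free over $\OO_K[G]$ only when the ramification is tame. For wild extensions one follows Leopoldt \cite{leopoldt} and works with the associated order
$$\A_{L/K}=\{\xi\in K[G]\mid \xi\,\OO_L\subseteq\OO_L\}.$$
One would like to read off from the ramification of $L/K$ whether $\OO_L$ is $\A_{L/K}$-free.

The model for such a result is the criterion of Bertrandias and Ferton \cite{BF} for a ramified extension of degree $p$: if $a$ is the remainder of the ramification jump mod $p$, then $\OO_L$ is free if and only if $a$ divides $p-1$. This holds in characteristic $0$ unless the ramification is almost maximal, a case settled in \cite{BBF} by means of continued fractions, and it always holds in characteristic $p$ \cite{aiba,dST}.

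In degree $q=p^n$ the divisors of $p-1$ are replaced by a less transparent set. Let $S(q)$ consist of the integers $a$ prime to $p$, with $1\leq a<q$, such that
\begin{equation}\label{defS}
\Big\lfloor\frac{(s+1)a}{q}\Big\rfloor+\Big\lfloor\frac{(j+1)a}{q}\Big\rfloor\leq\Big\lfloor\frac{(s+j+1)a}{q}\Big\rfloor
\end{equation}
whenever $0\leq s,j<q$ and the addition of $s$ and $j$ in base $p$ has no carries. The set was introduced by Byott \cite{byott08} to reformulate a condition of Miyata \cite{miyata}; the agreement of his definition with \eqref{defS} is shown in \cite[\S2]{BE14}. By a \emph{Miyata extension} we mean a totally ramified extension $K(\sqrt[q]{1+\beta})/K$ of degree $q$, where $p$ is odd, $K$ is a $p$-adic field containing the $q$-th roots of unity, and $v_K(\beta)$ is positive and prime to $p$. Its lower ramification jumps are congruent to $-v_K(\beta)$ mod $q$. The following is known, see \cite{miyata,byott08,BE14,BCE}.

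\begin{teo}[Miyata, Byott, Childs, Elder]\label{known}
Let $L/K$ be a totally ramified Galois extension of degree $q=p^n$ whose upper ramification jumps are integers. Let $a$ be the remainder mod $q$ of its largest lower jump, and assume that $p\nmid a$.
\begin{itemize}
\item[(1)] If $L/K$ is a Miyata extension, or has a Galois scaffold of precision at least $q+a$, then $\OO_L$ is $\A_{L/K}$-free if and only if $a\in S(q)$.
\item[(2)] If $a$ divides $p^m-1$ for some $1\leq m\leq n$, then $a\in S(q)$.
\item[(3)] The converse of (2) holds for $n\leq2$.
\end{itemize}
\end{teo}

The converse of (2) can fail for $n\geq3$ \cite[\S3]{byott08}. To our knowledge $S(p^n)$ has not been determined for any $n\geq3$, and applications of scaffolds in these degrees rely on the sufficient condition (2); see for instance \cite[Corollary 4.8]{BE18}. In this paper we settle the case $n=3$, and for general $n$ we find the range in which the divisibility criterion is correct.

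\begin{teo}\label{main}
Let $q=p^n$ and let $a$ be prime to $p$, with $1\leq a<q$.
\begin{itemize}
\item[(1)] If $n=3$, then $a\in S(q)$ if and only if
$$a\mid p^2-1,\qquad\text{or}\qquad a\mid p^3-1,\qquad\text{or}\qquad a\mid p^2+1\text{ and }a<p.$$
\item[(2)] If $a\geq2p^{(n+1)/2}$, then $a\in S(q)$ if and only if $a$ divides $p^m-1$ for some $1\leq m\leq n$.
\item[(3)] If $n\geq9$ and $n\equiv1\pmod 4$, then $S(q)$ has an element larger than $\frac23p^{(n-1)/2}$ which divides none of $p-1,\dots,p^n-1$.
\item[(4)] For each $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $p$ and $n$, such that $\#S(q)\leq C_\varepsilon4^nq^{\varepsilon}$.
\end{itemize}
\end{teo}

Most extensions are not covered by Theorem \ref{known} (1). We show that $S(q)$ is an obstruction for them too. Let $\mathfrak{D}_{L/K}$ denote the different.

\begin{teo}\label{necessity}
Let $L/K$ be a totally ramified Galois extension of degree $q=p^n$ whose upper ramification jumps are integers, and let $a$ be the remainder mod $q$ of its largest lower jump. Assume that $K$ has characteristic $p$, or that $v_L(p)>2v_L(\mathfrak{D}_{L/K})$. If $\OO_L$ is $\A_{L/K}$-free, then $a\in S(q)$.
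\end{teo}

By the Hasse--Arf theorem, the condition on the upper jumps holds whenever $G$ is abelian. Some hypothesis on $v_L(p)$ is needed, as the almost maximally ramified extensions of degree $p$ show \cite{BBF}. The closest earlier results that do not assume a scaffold are those of Byott \cite{byott97}, who gave necessary conditions for the freeness of ideals in abelian $p$-extensions, notably of the inverse different, and of Bondarko \cite{bondarko}, who showed that in many abelian cases, though not in all, a free ideal forces the extension to be semistable.

In Section \ref{prelim} we translate \eqref{defS} into a statement about carries in the base $p$ expansions of fractions with denominator $a$. Section \ref{divisors} treats the divisors of $p^m\pm1$ and contains the proof of Theorem \ref{main} (3). Statement (1) is proved in Section \ref{cubic}. There, membership in $S(p^3)$ makes a certain function additive on the lattice points of a square, and a continued fraction expansion shows that such a function is linear. Statements (2) and (4) are proved in Sections \ref{large} and \ref{size}, and Theorem \ref{necessity} in Section \ref{general}. Section \ref{conseq} collects the resulting criteria for freeness.

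For $n\geq4$ we do not list the elements of $S(p^n)$ below $2p^{(n+1)/2}$. We only exhibit one family of them and bound their number.

\section{Preliminaries}\label{prelim}

A local field is a complete discretely valued field $F$ with perfect residue field of characteristic $p>0$. We write $v_F$ for its normalized valuation and $\mathfrak{p}_F$ for its maximal ideal, so that $v_F(p)=\infty$ in characteristic $p$. Throughout, $q=p^n$ with $n\geq1$, and $\{\alpha\}$ is the fractional part of a real number $\alpha$.

\subsection{Ramification jumps and scaffolds}\label{ramif}

Let $L/K$ be totally ramified and Galois of degree $q$. We use the following facts from \cite[Chapter IV]{serre}. The ramification filtration can be refined to a central series $G=G^{(0)}\supset\dots\supset G^{(n)}=1$ with factors of order $p$. Let $K_i$ be the fixed field of $G^{(i)}$ and let $b_i$ be the jump of $K_i/K_{i-1}$. Then $b_1\leq\dots\leq b_n$ are the lower jumps of $L/K$, counted with multiplicity, and
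$$v_L(\mathfrak{D}_{L/K})=(p-1)\sum_{i=1}^np^{n-i}(b_i+1).$$
The $b_i$ are congruent mod $p$, and they are prime to $p$ unless $(p-1)b_1=p\,v_K(p)$. The upper jumps are integers if and only if $b_i\equiv b_n\pmod{p^i}$ for all $i$. Assume this, assume that $p\nmid b_n$, and let $a$ be the remainder of $b_n$ mod $q$.

Let $\mathbb{S}=\{0,\dots,p-1\}^n\subset\Z^n$. For $s\in\mathbb{S}$ put
$$\bb(s)=\sum_{i=1}^ns_ip^{n-i}b_i,\qquad\nu(s)=\Big\lfloor\frac{a+\bb(s)}{q}\Big\rfloor.$$
The difference $\bb(s)-a\sum_is_ip^{n-i}$ is $q$ times an integral linear form in $s$. Hence $\bb$ is injective mod $q$, and
\begin{equation}\label{nucond}
a\in S(q)\iff\nu(s)+\nu(j)\leq\nu(s+j)\ \text{ whenever } s,\ j,\ s+j\in\mathbb{S}.
\end{equation}
The right-hand side is the condition $w(s)=d(s)$ of \cite[Theorem 3.1]{BCE} for the ring of integers, which gives the part of Theorem \ref{known} (1) about scaffolds. Scaffolds \cite[Definition 2.3]{BCE} enter this paper only through that statement.

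\subsection{Digits and carries}

Fix $a$ prime to $p$, with $1\leq a<q$. For $x\in\Z/a\Z$ and $i\in\Z$ let
$$\mu_i(x)=\Big\{\frac{p^ix}{a}\Big\},\qquad\delta_i(x)=p\mu_{i-1}(x)-\mu_i(x)=\lfloor p\mu_{i-1}(x)\rfloor,$$
where $p^i$ is computed in $(\Z/a\Z)^\times$. Thus $\delta_{i+1}(x),\delta_{i+2}(x),\dots$ are the digits of $\mu_i(x)$ in base $p$. Both sequences are periodic in $i$, and multiplying $x$ by $p$ shifts them. If $x\neq0$, then $\mu_i(-x)=1-\mu_i(x)$ and $\delta_i(-x)=p-1-\delta_i(x)$.

We say that $x$ and $y$ are \emph{compatible at $i$} if $\delta_i(x)+\delta_i(y)\leq p-1$. Writing $T_i=\mu_i(x)+\mu_i(y)-1$, we have
\begin{equation}\label{Ti}
T_i-pT_{i-1}=p-1-\delta_i(x)-\delta_i(y).
\end{equation}
So $x$ and $y$ are compatible at $i$ if and only if $T_i\geq pT_{i-1}$. Two consequences will be used often.
\begin{itemize}
\item If $T_{i-1}\leq0$, they are compatible at $i$. Indeed, unless $x=y=0$, the integer \eqref{Ti} exceeds $-1$.
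\item If they are compatible everywhere, then $T_i\leq0$ for all $i$, because the $T_i$ are bounded.
\end{itemize}

\begin{lema}\label{criterion}
The following statements are equivalent.
\begin{itemize}
\item[(1)] $a\in S(q)$.
\item[(2)] If $x,y$ are compatible at $1,\dots,n$, then $\mu_n(x)+\mu_n(y)\leq1$.
\item[(3)] If $x,y$ are compatible at $n$ consecutive positions, then they are compatible everywhere.
\end{itemize}
\end{lema}
\begin{proof}
Write $(s+1)a=qx+u$ and $(j+1)a=qy+v$ with $0\leq u,v<q$. Then \eqref{defS} fails if and only if $u+v<a$. Suppose that it fails for a pair without carries. Since $s=0$ would give $u=a$, we have $s,j\geq1$. Hence $s,j\leq q-2$ and $u,v\geq1$. From $qx=sa+(a-u)$ we get $0<x<a$, $s=\lfloor qx/a\rfloor$ and $\mu_n(x)=1-u/a$, and similarly for $y$. The digits of $s$ and $j$ are therefore those of $x$ and $y$ at $1,\dots,n$, and $\mu_n(x)+\mu_n(y)>1$. So (2) fails.

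Conversely, if (2) fails for $0<x,y<a$, take $s=\lfloor qx/a\rfloor$ and $j=\lfloor qy/a\rfloor$. They add without carries, and $u=a(1-\mu_n(x))$, $v=a(1-\mu_n(y))$ satisfy $u+v<a$.

Under (2), compatibility at $1,\dots,n$ implies compatibility at $n+1$. Shifting and using periodicity gives (3). Finally, (3) implies (2) by the second remark above.
\end{proof}

\subsection{Continued fractions and plane lattices}\label{HJ}

Let $1\leq g<a$ be prime to $a$, let $1\leq g'<a$ be its inverse mod $a$, and put
$$\Lambda=\{(u,v)\in\Z^2\mid v\equiv gu\pmod a\}.$$
Let $a/g'=e_1-1/(e_2-\dots-1/e_r)$, with $e_j\geq2$, be the Hirzebruch--Jung continued fraction. Define points $P_j=(u_j,v_j)$ by
$$P_0=(a,0),\qquad P_1=(g',1),\qquad P_{j-1}+P_{j+1}=e_jP_j\quad(1\leq j\leq r).$$
Then $P_r=(1,g)$ and $P_{r+1}=(0,a)$, the $u_j$ decrease strictly and the $v_j$ increase strictly. Every point of $\Lambda$ in the first quadrant is a combination of two consecutive $P_j$ with non-negative integer coefficients. Exchanging the two coordinates exchanges $g$ and $g'$ and reverses the sequence. See \cite[\S2.6]{fulton}.

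\subsection{Bernoulli functions}

For $x\in\Z/a\Z$ let $B(x)=\{x/a\}-\frac12$ if $x\neq0$, and let $B(0)=0$. This is an odd function. The next lemma is the basis of the proof of White's terminal lemma by Morrison and Stevens \cite{MS}. We recall the argument.

\begin{lema}\label{bernoulli}
Let $a>2$. As $t$ runs through representatives of $(\Z/a\Z)^\times/\{\pm1\}$, the functions $x\mapsto B(tx)$ on $\Z/a\Z$ are linearly independent.
\end{lema}
\begin{proof}
Suppose that $\sum_t\lambda_tB(tx)=0$ for all $x$, where $t$ runs through all units and $\lambda_{-t}=-\lambda_t$. Let $\chi$ be an odd character mod $a$ of conductor $f$. Take $x=ua/f$, multiply by $\overline\chi(u)$ and sum over $u\in(\Z/f\Z)^\times$. This gives $B_{1,\overline\chi}\sum_t\lambda_t\chi(t)=0$. The generalized Bernoulli number $B_{1,\overline\chi}$ of an odd primitive character is non-zero. So $\lambda$ is orthogonal to all odd characters, and $\lambda=0$.
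\end{proof}

\section{Divisors of $p^m\pm1$}\label{divisors}

If $a\mid p^m-1$ with $m\leq n$, the digit sequences have period $m$, and Theorem \ref{known} (2) follows at once from Lemma \ref{criterion} (3). The divisors of $p^m+1$ behave differently, since their size matters.

\begin{pro}\label{plus}
\begin{itemize}
\item[(1)] If $a\mid p^m+1$ and $a<p^{n-m}$, where $1\leq m<n$, then $a\in S(p^n)$.
\item[(2)] If $a\mid p^2+1$ and $a>p$, then $a\notin S(p^3)$.
\end{itemize}
\end{pro}
\begin{proof}
(1) Suppose that $x,y$ are compatible at $1,\dots,n$ and that $T_n>0$. Then $x$, $y$ and $x+y$ are non-zero, so each $T_i$ is a non-zero multiple of $1/a$, and $T_m=-T_0$. One of $T_0$ and $T_m$ is therefore at least $1/a$. By \eqref{Ti}, $T_n\geq p^{n-m}/a>1$, which is impossible.

(2) Since $p+1\nmid p^2+1$, we have $a\geq p+2$. Take $x=p^{-1}$ and $y=-1-x$, which are non-zero. Then $T_0=-1/a$. Also $\mu_1(x)=1/a$ and $\mu_1(y)=(a-p-1)/a$, so $T_1=-p/a$. As $T_{i+2}=-T_i$, we get $T_2=1/a$ and $T_3=p/a$. Thus $T_i\geq pT_{i-1}$ for $i=1,2,3$ and $T_3>0$, so Lemma \ref{criterion} (2) fails.
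\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Write $n=2m-1$ with $m\geq5$ odd, and let $a=(p^m+1)/(p+1)$. Then $\frac23p^{m-1}<a<p^{m-1}=p^{n-m}$, so $a\in S(p^n)$ by Proposition \ref{plus} (1). The order of $p$ mod $a$ divides $2m$ but not $m$. It is therefore $2m'$ with $m'\mid m$, and $p^{m'}\equiv p^m\equiv-1\pmod a$. If $m'<m$, then $m'\leq m-3$ and $a\leq p^{m-3}+1<\frac23p^{m-1}$, a contradiction. So the order is $2m>n$.
\end{proof}

\section{The case $n=3$}\label{cubic}

\subsection{Additive functions on a square}

We keep the notation of Section \ref{HJ}, and let $\Omega$ be the set of points of $\Lambda$ in the open square $(0,a)^2$.

\begin{pro}\label{linear}
Assume that $1<g<a-1$. Let $F\colon\Omega\to\mathbb{R}$ satisfy $F(P+Q)=F(P)+F(Q)$ whenever $P$, $Q$ and $P+Q$ lie in $\Omega$. Then $F$ is the restriction of a linear form.
\end{pro}
\begin{proof}
We have $r\geq2$ because $g\neq1$. A point of $\Omega$ is of the form $\lambda P_j+\lambda'P_{j+1}$ with integers $\lambda,\lambda'\geq0$ and $1\leq j<r$, since neither $P_0$ nor $P_{r+1}$ can occur in it. All non-empty partial sums lie in $\Omega$, so the value of $F$ at this point is $\lambda F(P_j)+\lambda'F(P_{j+1})$. It is therefore enough to prove that
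\begin{equation}\label{relation}
F(P_{j-1})+F(P_{j+1})=e_jF(P_j)\qquad(2\leq j\leq r-1),
\end{equation}
for then $F$ agrees with the linear form determined by $F(P_1)$ and $F(P_2)$.

This is clear if $e_jP_j\in\Omega$. Otherwise, after exchanging the coordinates if necessary, $u_{j-1}+u_{j+1}\geq a$. The differences $u_{i-1}-u_i$ do not increase with $i$, because $e_i\geq2$. Hence
$$u_{j+1}\geq a-u_{j-1}\geq u_{j-2}-u_{j-1}\geq u_{j-1}-u_j.$$
It follows that $e_ju_j\leq u_j+2u_{j+1}<3u_j$, so $e_j=2$ and $u_j\geq a/2$. For $1\leq i<j$ we then have $e_iu_i<a+u_i<3u_i$, so $e_i=2$ as well. Put $A=a-g$ and $A'=a-g'$, both at least $2$. We have shown that
$$P_i=(a-iA',\,i)\qquad(0\leq i\leq j+1).$$
Since $AA'\equiv1\pmod a$, we have $AA'>a$. Together with $jA'\leq a/2$, this gives $j<A$.

Consider the points $Q=(1,g)$ and $Q'=(1+A',g-1)$ of $\Omega$. For $i=j-1$ and $i=j$, the point
$$P_i+Q=P_{i+1}+Q'=(a-iA'+1,\;g+i)$$
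lies in $\Omega$, because $iA'\geq2$ and $i<A$. So $F(P_i)-F(P_{i+1})=F(Q')-F(Q)$ for both values of $i$. As $e_j=2$, this is \eqref{relation}.
\end{proof}

\subsection{Determination of $S(p^3)$}

\begin{pro}\label{order3}
If $a\in S(p^3)$, then $p^2\equiv\pm1$ or $p^3\equiv1\pmod a$.
\end{pro}
\begin{proof}
Assume that $p^2\not\equiv\pm1$. Then $a>2$, and the remainder $g$ of $p$ mod $a$ satisfies $1<g<a-1$. The map $x\mapsto(a\mu_0(x),a\mu_1(x))$ identifies the non-zero residues mod $a$ with $\Omega$. Define $F(x)=\mu_2(x)-\mu_{-1}(x)$.

Let $x,y\neq0$ be such that the sum of the corresponding points lies in $\Omega$. This means that $T_0<0$ and $T_1<0$. In particular $x+y\neq0$, and no $T_i$ vanishes. If $T_{-1}<0$, then $x,y$ are compatible at $0,1,2$, hence everywhere by Lemma \ref{criterion}, and so $T_2<0$. If $T_2<0$, they are compatible at $1,2,3$, and in the same way $T_{-1}<0$. Thus $T_{-1}$ and $T_2$ have the same sign. Now $\mu_i(x)+\mu_i(y)-\mu_i(x+y)$ equals $0$ if $T_i<0$ and $1$ if $T_i>0$. Therefore $F(x+y)=F(x)+F(y)$.

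By Proposition \ref{linear}, $F=\alpha\mu_0+\beta\mu_1$ for some real $\alpha,\beta$. Since $F(-x)=-F(x)$, we have $\alpha+\beta=0$. Hence
$$B(p^2x)-B(p^{-1}x)-\alpha B(x)+\alpha B(px)=0\qquad\text{for all }x\in\Z/a\Z.$$
Up to sign, $p^2$ differs from both $1$ and $p$. By Lemma \ref{bernoulli} the first term must cancel against the second, and this forces $p^2\equiv p^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The listed integers lie in $S(p^3)$ by Theorem \ref{known} (2) and Proposition \ref{plus} (1). There are no others, by Propositions \ref{order3} and \ref{plus} (2).
\end{proof}

\begin{example}\label{examples}
We have $S(8)=\{1,3,7\}$ and $S(27)=\{1,2,4,8,13,26\}$. The set $S(343)$ consists of the divisors of $48$, the divisors of $342$, and $5$.
\end{example}

\section{The case $a\geq2p^{(n+1)/2}$}\label{large}

In this section $a\in S(q)$ and $a^2\geq4pq$. Let $m$ be the order of $p$ mod $a$. To obtain Theorem \ref{main} (2) we must show that $m\leq n$.

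\subsection{Some generalities}

Define $\ell$ by $p^\ell<a<p^{\ell+1}$, and put
$$k=n-\ell\geq1,\qquad U=\frac{a}{p^k},\qquad x_0=\Big\lfloor\frac{a}{p^\ell}\Big\rfloor.$$
Then $U>a^2/pq\geq4$, so $k\leq\ell$. Also $a/2p^\ell<x_0\leq p-1$, which gives
\begin{equation}\label{x0}
\mu_\ell(x_0)>\tfrac12,\qquad x_0U>\frac{a^2}{2q}\geq2p.
\end{equation}

Let $1\leq x\leq x_0$, and let $Y(x)$ be the set of residues that are compatible with $x$ everywhere. If $y\in Y(x)$, then $\mu_i(y)\leq1-\mu_i(x)$ for all $i$. The digits of $x$ at $1,\dots,\ell$ vanish, and this block can be completed to $n$ consecutive positions on either side. So Lemma \ref{criterion} gives, both for $s=\ell$ and for $s=-k$,
\begin{equation}\label{windows}
y\in Y(x)\iff y\text{ is compatible with }x\text{ at }s+1,\dots,s+k.
\end{equation}
The proof consists in comparing these two descriptions of $Y(x)$. We also record an obvious fact about real numbers $\beta$:
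\begin{equation}\label{nowrap}
\text{if }\{j\beta\}<\tfrac12\text{ for }j=1,\dots,J,\text{ then }\{J\beta\}=J\{\beta\}.
\end{equation}

\subsection{A first bound for the order}

\begin{lema}\label{extremal}
Let $N\in\Z$ be such that $\mu_N(x_0)$ is maximal, and let $s\in\{\ell,-k\}$. Then $N\equiv s+v\pmod m$ for some $0\leq v<k$.
\end{lema}
\begin{proof}
Put $\eta=1-\mu_N(x_0)$, so that $\eta<\frac12$ by \eqref{x0}. Let $t$ be the least positive residue of $p^{N-s}$ mod $a$. We must show that $t=p^v$ with $v<k$.

Let $\omega_e=p-1-\delta_{s+e}(x_0)$ for $1\leq e\leq k$, and let $\mathcal{B}$ be the box of integer vectors $c$ with $0\leq c_e\leq\omega_e$. For $c\in\mathcal{B}$ put $\rho(c)=\sum_ec_ep^{-e}$, and let $I(c)$ be the set of integers $z$ with $0\leq z-a\rho(c)<U$. If $z\in I(c)$, the first $k$ digits of $z/a$ are the $c_e$. So $p^{-s}z\in Y(x_0)$ by \eqref{windows}, and therefore
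$$\{tz/a\}=\mu_N(p^{-s}z)\leq\eta.$$
Since $1\in I(0)$, we have $t/a\leq\eta<\frac12$. Hence $\{tz/a\}$ increases by exactly $t/a$ from one element of $I(c)$ to the next, and
$$\phi(c)=\{tz/a\}-t\,\big(z/a-\rho(c)\big)$$
does not depend on $z\in I(c)$. Clearly $\phi(0)=0$ and $\phi(c)\equiv t\rho(c)\pmod1$. Using the smallest and the largest element of $I(c)$, we find
\begin{equation}\label{phibounds}
-\frac ta<\phi(c)\leq\eta-(U-1)\frac ta.
\end{equation}
For $c=0$ this gives $t<a/(2U-2)<p^k$. So $v=v_p(t)$ is less than $k$.

If $c$, $c'$ and $c+c'$ lie in $\mathcal{B}$, then $\phi(c)+\phi(c')-\phi(c+c')$ is an integer. By \eqref{phibounds} and $U>4$ its absolute value is less than $1$, so it vanishes. Thus $\phi(c)=\sum_ec_e\lambda_e$, where the sum is over those $e$ with $\omega_e\neq0$, and $\lambda_e\equiv t/p^e\pmod1$. In particular $|\lambda_e|\geq p^{v-e}$ for $e>v$. It follows from \eqref{phibounds} that
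$$\sum_{e=v+1}^k\omega_ep^{v-e}\leq\sum_e\omega_e|\lambda_e|=\max\phi-\min\phi<\eta-(U-2)\frac ta.$$
On the other hand, the choice of $N$ gives
$$\eta\leq\mu_{s+v}(-x_0)<\sum_{e=v+1}^k\omega_ep^{v-e}+p^{v-k}.$$
Adding the two inequalities, $(U-2)t/a<p^{v-k}=p^vU/a$. As $U>4$, we get $t<2p^v$, and so $t=p^v$.
\end{proof}

\begin{coro}\label{firstbound}
Suppose that $m=n+r$ with $r\geq1$. Then there is an integer $N_0$ with $-k\leq N_0\leq-r-1$ and $\mu_{N_0}(x_0)>\frac12$.
\end{coro}
\begin{proof}
By Lemma \ref{extremal}, $N$ is congruent mod $m$ to some $N_0\in[-k,-1]$ and to some $N_1\in[\ell,n-1]$. Since $0<N_1-N_0<2n<2m$, we have $N_0=N_1-m\leq-r-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}

Suppose that $m=n+r$ with $r\geq1$. Note that $\delta_0(1)\neq0$, because $a\delta_0(1)\equiv-1\pmod p$. For an integer $0\leq u<U$ let $y_u=up^{-\ell}$. Its digits at $\ell+1,\dots,n$ vanish, and $\mu_n(y_u)=u/U$. By \eqref{windows}, $y_u\in Y(x)$ for all $1\leq x\leq x_0$.

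\medskip\noindent\emph{Step 1: $r\geq2$.} Taking $u\geq U-1$, we get $\mu_n(x)\leq1/U$ for $1\leq x\leq x_0$. By \eqref{nowrap} and \eqref{x0}, $\mu_n(1)\leq1/(x_0U)<1/p$. So $\delta_{n+1}(1)=0$, whereas $\delta_m(1)=\delta_0(1)\neq0$.

\medskip\noindent\emph{Step 2: a second progression in $Y(1)$.} Let $h$ be the largest integer in $[0,k-1]$ with $\delta_{-h}(1)\neq0$. With $N_0$ as in Corollary \ref{firstbound},
$$\mu_{N_0}(1)\geq\frac{\mu_{N_0}(x_0)}{x_0}>\frac1{2(p-1)}\geq p^{-2}.$$
So $1$ has a non-zero digit at $N_0+1$ or at $N_0+2$. Both positions lie in $[1-k,1-r]$, and hence $h\geq r-1$. Put
$$\gamma=1-\frac{\delta_0(1)}{p},\qquad\epsilon=\frac{p^h}{a}\leq\frac1{pU}<\frac1{4p}.$$
Then $0<\gamma\leq1-1/p$, and a residue $y$ is compatible with $1$ at $0$ if and only if $\mu_{-1}(y)<\gamma$.

For an integer $w\geq0$ with $w\epsilon<\gamma$, let $z_w=wp^{h+1}$. Then $\mu_i(z_w)=w\epsilon p^{i+1}$ for $-h-1\leq i\leq-1$. So $z_w$ has zero digits at $-h,\dots,-1$ and is compatible with $1$ at $0$. The digits of $1$ at $1-k,\dots,-h-1$ vanish. By \eqref{windows} with $s=-k$, we conclude that $z_w\in Y(1)$. Moreover, since $-h-1\leq-r\leq-2$,
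$$\mu_n(z_w)=\mu_{-r}(z_w)=w\epsilon p^{1-r}<\tfrac12.$$

\medskip\noindent\emph{Step 3: adding the two progressions.} Let $0\leq u\leq U/2$. Then $\mu_n(y_u)+\mu_n(z_w)<1$, so $y_u+z_w$ has the same digits as $z_w$ at $\ell+1,\dots,n$. By \eqref{windows} with $s=\ell$, it lies in $Y(1)$. Writing $\beta=\mu_{-1}(y_u)$, we obtain
$$\{\beta+w\epsilon\}<\gamma\qquad\text{whenever }0\leq w\epsilon<\gamma.$$
In particular $\beta<\gamma$. Let $w$ be the least integer with $\beta+w\epsilon\geq\gamma$. Then $\gamma\leq\beta+w\epsilon<\gamma+\epsilon<1$, so necessarily $w\epsilon\geq\gamma$. This gives $\beta<\epsilon$.

We have shown that $\{u\,\mu_{-\ell-1}(1)\}<\epsilon$ for $0\leq u\leq U/2$. By \eqref{nowrap}, $\lfloor U/2\rfloor\,\mu_{-\ell-1}(1)<\epsilon$. Now $\lfloor U/2\rfloor>U/4$, and $\mu_{-\ell-1}(1)\geq p^{h-\ell-1}$ because $\delta_{-h}(1)\neq0$. Therefore
$$\frac U4\,p^{h-\ell-1}<\frac{p^h}{a},$$
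that is, $a^2<4p^{n+1}$. This contradicts our assumption, so $m\leq n$. The reverse implication is Theorem \ref{known} (2). \qed

\section{The size of $S(p^n)$}\label{size}

We prove Theorem \ref{main} (4). The method is to bound the sum of the Fourier coefficients of a weight supported on numbers with restricted digits. Such bounds are standard in problems on missing digits, see for instance \cite{maynard}.

Let $E\subset\mathbb{R}/\Z$ be the set of numbers $\sum_{i=1}^nc_ip^{-i}+\alpha/q$, with integers $0\leq c_i\leq(p-1)/4$ and real $\frac14<\alpha<\frac12$. It is a union of $\lceil p/4\rceil^n\leq q$ intervals of length $1/4q$. So its measure satisfies $|E|\geq4^{-n-1}$ and $|E|\geq1/4q$. The Fourier coefficients $\widehat E(N)$ of its characteristic function satisfy $|\widehat E(N)|\leq q/|N|$ for $N\neq0$.

Let $a\in S(q)$. If $x/a\in E+E$, then $\delta_i(x)\leq(p-1)/2$ for $1\leq i\leq n$ and $\mu_n(x)>\frac12$. The pair $(x,x)$ would then violate Lemma \ref{criterion} (2). So the convolution $1_E*1_E$ vanishes at all points $x/a$. Averaging its Fourier series over these points gives $\sum_{a\mid N}\widehat E(N)^2=0$, whence
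$$|E|^2\leq\sum_{a\mid N,\ N\neq0}|\widehat E(N)|^2.$$
Let $\tau$ be the divisor function. Summing over $a\in S(q)$,
$$\#S(q)\,|E|^2\leq\sum_{N\neq0}\tau(|N|)\,|\widehat E(N)|^2.$$
By the divisor bound and Parseval's identity, the terms with $|N|\leq q^8$ contribute $O_\varepsilon(q^\varepsilon|E|)$. Since $\tau(N)\leq2\sqrt N$, the other terms contribute at most $8q^{-2}\leq16|E|$. Thus $\#S(q)=O_\varepsilon(q^\varepsilon/|E|)=O_\varepsilon(4^nq^\varepsilon)$. \qed

\section{Extensions without a scaffold}\label{general}

In this section $L/K$ is as in Theorem \ref{necessity}, and we use the notation of Section \ref{ramif}. We write $\A=\A_{L/K}$ and fix a uniformizer $\pi$ of $K$. The $b_i$ are prime to $p$, since $(p-1)b_1=p\,v_K(p)$ would give $v_L(\mathfrak{D}_{L/K})\geq v_L(p)$.

In the presence of a scaffold, the necessity of \eqref{nucond} comes from a triangular matrix \cite[Theorem 2.3]{BE14}. We shall see that a lexicographic order provides enough triangularity for every extension.

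\subsection{Bases of the group ring and of the ring of integers}

Order $\Z^n$ lexicographically, comparing the last coordinates first, and denote this order by $\prec$. The largest element of $\mathbb{S}$ is $\mathbf{t}=(p-1,\dots,p-1)$. Choose $\sigma_i\in G^{(i-1)}\setminus G^{(i)}$, and let $f_i=\sigma_i-1$. The elements $f^s=f_1^{s_1}\cdots f_n^{s_n}$, for $s\in\mathbb{S}$, form a basis of $\Z[G]$. Moreover $f^{\mathbf t}\equiv\Sigma\pmod p$, where $\Sigma$ is the sum of the elements of $G$. We set $f^s=0$ for $s\notin\mathbb{S}$.

\begin{lema}\label{groupring}
For $s,j\in\mathbb{S}$, the element $f^sf^j-f^{s+j}$ is congruent mod $p$ to a linear combination of the $f^u$ with $u\succ s+j$.
\end{lema}
\begin{proof}
In $\mathbb{F}_p[G]$ the element $f_n$ is central, $f_n^p=0$, and the quotient by $f_n$ is $\mathbb{F}_p[G/G^{(n-1)}]$. The ideal generated by $f_n^i$ is spanned by the $f^u$ with $u_n\geq i$. Take out the factor $f_n^{s_n+j_n}$ and use induction on $n$.
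\end{proof}

For $r\in\mathbb{S}$ let $c(r)=\lceil\bb(r)/q\rceil$. Put $D=\bb(\mathbf t)=v_L(\mathfrak{D}_{L/K})-(q-1)$ and
$$N=c(\mathbf t)=\lfloor v_L(\mathfrak{D}_{L/K})/q\rfloor.$$
Since $D\equiv-a\pmod q$, we have $qN-D=a$. Therefore
\begin{equation}\label{cnu}
\nu(s)=N-c(\mathbf t-s).
\end{equation}

\begin{lema}\label{basisL}
There are elements $Z_r\in L$, for $r\in\mathbb{S}$, such that the $\pi^{c(r)}Z_r$ form an $\OO_K$-basis of $\OO_L$, and such that, modulo $p\pi^{-N}\OO_L$,
$$f^rZ_r\equiv1,\qquad f^uZ_r\equiv0\quad\text{for }u\succ r.$$
\end{lema}
\begin{proof}
The trace of $K_i/K_{i-1}$ maps $\mathfrak{p}_{K_i}^h$ onto $\mathfrak{p}_{K_{i-1}}^{h'}$, where $h'=\lfloor(h+(p-1)(b_i+1))/p\rfloor$ \cite[Chapter V, \S3]{serre}. So there is $\rho_i\in K_i$ with trace $1$ and $v_{K_i}(\rho_i)=-(p-1)b_i$. On $K_i$, the operator $f_i$ raises every valuation prime to $p$ by exactly $b_i$. Hence
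$$Z_r=\prod_{i=1}^n\big(f_i^{\,p-1-r_i}\rho_i\big)$$
has $v_L(Z_r)=-\bb(r)$. These valuations are distinct mod $q$, which proves the first assertion.

Let $u\succeq r$, and let $Z'\in K_{n-1}$ be the product of the first $n-1$ factors of $Z_r$. Then $f_n^{u_n}Z_r=Z'\,f_n^{\,p-1+u_n-r_n}\rho_n$. Now $f_n^{p-1}$ is congruent mod $p$ to the trace of $K_n/K_{n-1}$. So, modulo $pZ'\rho_n\OO_L\subseteq p\,\mathfrak{p}_L^{-D}$, the element $f_n^{u_n}Z_r$ is congruent to $0$ if $u_n>r_n$ and to $Z'$ if $u_n=r_n$. In the second case we repeat the argument with $f_{n-1}$ acting on $Z'$, and so on. All the errors stay in the $G$-stable ideal $p\,\mathfrak{p}_L^{-D}\subseteq p\pi^{-N}\OO_L$.
\end{proof}

\subsection{Proof of Theorem \ref{necessity}}

Every $\OO_K$-endomorphism of $\OO_L$ is a sum of maps $z\mapsto x\Tr(yz)$ with $x\in\OO_L$ and $y\in\mathfrak{D}_{L/K}^{-1}$. So the coefficients of an element of $\A$ lie in $\mathfrak{D}_{L/K}^{-1}\cap K$, that is,
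$$\A\subseteq\pi^{-N}\OO_K[G].$$
Let $J=p\pi^{-2N}\OO_K[G]$, which is $0$ in characteristic $p$. Our hypothesis gives $v_K(p)>2N$, and hence
$$p\pi^{-N}\A\subseteq J\subseteq\pi\OO_K[G]\subseteq\pi\A.$$

Assume that $\OO_L=\A\theta$, so that $\xi\mapsto\xi\theta$ is a bijection $K[G]\to L$. For $\xi\in\A$ we have $\Tr(\xi\theta)=(\xi\cdot1)\Tr(\theta)$, with $\xi\cdot1\in\OO_K$. So $\Tr(\theta)$ generates $\Tr(\OO_L)=\pi^N\OO_K$, and we may assume that $\Sigma\theta=\pi^N$.

For $s\in\mathbb{S}$ define $\xi_s$ by $\xi_s\theta=\pi^{c(\mathbf t-s)}Z_{\mathbf t-s}$. The $\xi_s$ form an $\OO_K$-basis of $\A$. By Lemma \ref{basisL} and \eqref{cnu}, we have modulo $J$
\begin{equation}\label{xis}
f^{\mathbf t-s}\xi_s\equiv\pi^{-\nu(s)}\Sigma,\qquad f^{\mathbf t-v}\xi_s\equiv0\quad\text{for }v\in\mathbb{S},\ v\prec s.
\end{equation}
Write $\xi_s=\sum_v\kappa_vf^v$ with $\kappa_v\in\pi^{-N}\OO_K$. By Lemma \ref{groupring}, the product $f^{\mathbf t-v}f^{v'}$ is congruent mod $p$ to $\Sigma$ if $v'=v$ and to $0$ if $v'\succ v$. Let $v$ increase through $\mathbb{S}$ up to $s$. Then \eqref{xis} shows inductively that, modulo $p\pi^{-2N}\OO_K$, we have $\kappa_v\equiv0$ for $v\prec s$ and $\kappa_s\equiv\pi^{-\nu(s)}$.

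Since $J\subseteq\pi\A$, we may change each $\xi_s$ by an element of $J$ and still have a basis. So $\A$ has an $\OO_K$-basis of the form
$$\xi'_s=\pi^{-\nu(s)}f^s+\sum_{v\succ s}\kappa_{s,v}f^v,\qquad\kappa_{s,v}\in\pi^{-N}\OO_K.$$
Let $s$, $j$ and $s+j$ lie in $\mathbb{S}$. By Lemma \ref{groupring}, the product $\xi'_s\xi'_j\in\A$ is congruent mod $J$ to an element
$$\pi^{-\nu(s)-\nu(j)}f^{s+j}+\sum_{v\succ s+j}\kappa'_vf^v,$$
which therefore also lies in $\A$. Its coordinate at $\xi'_{s+j}$ is $\pi^{\nu(s+j)-\nu(s)-\nu(j)}$, and this must belong to $\OO_K$. Thus $\nu(s)+\nu(j)\leq\nu(s+j)$, and $a\in S(q)$ by \eqref{nucond}. \qed

\section{Consequences}\label{conseq}

Combining Theorem \ref{main} with Theorem \ref{known} (1), we obtain explicit criteria for freeness.

\begin{coro}\label{criteria}
Let $L/K$ be one of the extensions in Theorem \ref{known} (1).
\begin{itemize}
\item[(1)] If $n=3$, then $\OO_L$ is $\A_{L/K}$-free if and only if $a$ divides $p^2-1$, or $a$ divides $p^3-1$, or $a$ divides $p^2+1$ and $a<p$.
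\item[(2)] If $a\geq2p^{(n+1)/2}$, then $\OO_L$ is $\A_{L/K}$-free if and only if $a$ divides $p^m-1$ for some $1\leq m\leq n$.
\end{itemize}
\end{coro}

\begin{example}
Let $K=\mathbb{Q}_7(\zeta_{343})$, with uniformizer $\pi$, and let $L_w=K(\sqrt[343]{1+\pi^w})$. For $0<w<343$ prime to $7$, this is a Miyata extension with $a=343-w$. The values $w=338$ and $w=333$ give $a=5$ and $a=10$, and both divide $7^2+1$. The ring of integers of $L_{338}$ is free over its associated order, and that of $L_{333}$ is not.
\end{example}

We can also say for which primes the divisibility criterion survives unchanged in degree $p^3$.

\begin{coro}
Every element of $S(p^3)$ divides $p^2-1$ or $p^3-1$ if and only if $p=2$ or $(p^2+1)/2$ is prime.
\end{coro}
\begin{proof}
For $p=2$ see Example \ref{examples}. Let $p$ be odd. A divisor of $p^2+1$ divides $p^2-1$ or $p^3-1$ only if it is $1$ or $2$. Exactly half of the divisors of $p^2+1$ are less than $p$. By Theorem \ref{main} (1), the condition therefore says that $p^2+1$ has four divisors. As $(p^2+1)/2$ is odd, this means that it is prime.
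\end{proof}

Finally, we identify the residues that are compatible with freeness when no scaffold is assumed.

\begin{coro}
Consider the totally ramified abelian extensions $L/K$ of degree $q=p^n$ of local fields of characteristic $p$ for which $\OO_L$ is $\A_{L/K}$-free. The remainders mod $q$ of their largest lower ramification jumps form exactly the set $S(q)$. In particular, these remainders are the ones listed in Theorem \ref{main} (1) if $n=3$, and for fixed $n$ there are $O_\varepsilon(p^\varepsilon)$ of them.
\end{coro}
\begin{proof}
The remainders lie in $S(q)$ by Theorem \ref{necessity}. Conversely, let $a\in S(q)$, let $K=\mathbb{F}_q((t))$, and let $L=K(y)$ with $y^q-y=t^{-a}$. By \cite[Corollary 1.2]{BE14}, $L/K$ is totally ramified and elementary abelian of degree $q$, its only jump is $a$, and $\OO_L$ is $\A_{L/K}$-free. The last assertion follows from Theorem \ref{main} (1) and (4).
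\end{proof}

\end{document}
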